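\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf \Large A short proof of the Levenberg--Yamaguchi theorem\\[1mm]
on pseudoconvex domains in the Hopf surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix $a,b\in\CC$ with $1<|a|\le |b|$. The {\sl Hopf surface} $\HH=\HH_{(a,b)}$ is the compact quotient of $(\CC^2)^*:=\CC^2\setminus\{0\}$ by the relation $(z,w)\sim(a^nz,b^nw)$, $n\in\ZZ$. The class of $(z,w)$ is written $[z,w]$. The two axes give tori ${\bf T}_a=\{w=0\}/\!\sim$ and ${\bf T}_b=\{z=0\}/\!\sim$, and $\HH^*$ denotes the complement of their union. With arguments taken in $[0,2\pi)$, put
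$$
\rho:=\frac{\log|b|}{\log|a|}\ge 1,\qquad \tau:=\frac{\rho\arg a-\arg b}{2\pi}.
$$
A {\sl domain} in $\HH$ will be a connected open set $D\ne\emptyset,\HH$. It is {\sl pseudoconvex} if each boundary point has a coordinate neighborhood whose intersection with $D$ is pseudoconvex. It has {\sl $C^\omega$-smooth boundary} if near each boundary point it is the set where a real-analytic function with nonzero gradient is negative. For such domains, pseudoconvexity is equivalent to Levi's condition.

Levenberg and Yamaguchi \cite{LY} obtained the following classification from a variation formula for $c$-Robin functions. The purpose of this paper is to give a short and elementary proof of it.

\begin{theorem}\label{main}
Let $D\subset\HH$ be a non-Stein pseudoconvex domain with $C^\omega$-smooth boundary.

\vspace{2mm}
\noindent{\rm Cases {\bf a} and (b1):} $\rho$ is irrational, or $\rho$ is rational and $\tau$ is irrational.

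The surface $\HH$ is the disjoint union of $\Sigma_0:={\bf T}_a$, $\Sigma_\infty:={\bf T}_b$ and the compact Levi-flat hypersurfaces $\Sigma_c:=\{|w|=c|z|^\rho\}/\!\sim$, $0<c<\infty$, each of which is the image of $\Sigma_1$ under an automorphism of $\HH$. Moreover $D=\bigcup_{c\in I}\Sigma_c$, where $I$ is an interval of one of the forms
$$
(k_1,k_2),\qquad [0,k),\qquad (k,\infty],
$$
with $0<k_1<k_2<\infty$ and $0<k<\infty$.

\vspace{2mm}
\noindent{\rm Case (b2):} $\rho=q/p$ and $\tau=m/l$ are fractions in lowest terms, $p,l\ge1$.

Let $\nu$ be the least common multiple of $p$ and $l$, let $K$ be the group of $\nu$-th roots of unity, and identify $\CC^*/K$ with $\CC^*\subset\PP^1$ by $cK\mapsto c^\nu$. The surface $\HH$ is the disjoint union of the tori $\sigma_0:={\bf T}_a$, $\sigma_\infty:={\bf T}_b$ and $\sigma_c:=\{w=cz^\rho\}/\!\sim$, $c\in\CC^*/K$. Moreover $D=\bigcup_{c\in\delta}\sigma_c$ for a domain $\delta\subset\PP^1$ with $C^\omega$-smooth boundary.
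\end{theorem}

The sets $\Sigma_c$, or $\sigma_c$ in Case (b2), are the closures of the complex orbits of the vector field
$$
X:=z\frac{\partial}{\partial z}+\rho\, w\frac{\partial}{\partial w}.
$$
Regularity of $\partial D$ is needed only to describe $I$ and $\delta$. The rest is contained in the next statement.

\begin{theorem}\label{general}
Every pseudoconvex domain $D\subset\HH$, with arbitrary boundary, has a continuous plurisubharmonic exhaustion function. It fails to be Stein if and only if it is a union of closures of orbits of $X$.
\end{theorem}

The idea of the proof is to measure the distance to the boundary in $\CC^2$ with the gauge $N=|z|^2+|w|^{2/\rho}$. If $d$ denotes this distance, then $\psi=\log(N/d)$ descends to a plurisubharmonic exhaustion function on $D$, and the term $\log N$ makes its Levi form positive in every direction other than $X$. On a compact set which contains no orbit, one integral along the flow of $X$ supplies the missing direction. So $D$ is Stein unless it contains the closure of an orbit. In that event it contains an open set of orbits, and a Hartogs radius argument shows that it is invariant under the flow.

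\vspace{2mm}
The closest earlier work is that of Miebach \cite{Mi}, who proved the dichotomy of Theorem \ref{general} for domains having a continuous plurisubharmonic exhaustion function. He applies a theorem of \cite{GMO} on homogeneous manifolds to $D\cap\HH^*$. He then crosses the two tori using Hirschowitz's theory of interior integral curves \cite{Hi2}, the orbit closures of all one-parameter subgroups of $\CC^*\times\CC^*$, Siu's theorem on Stein neighborhoods, and a Runge exhaustion. Mongodi \cite{Mo} assumes a smooth plurisubharmonic exhaustion function and uses a classification of weakly complete surfaces. Non-diagonal Hopf surfaces are treated in \cite{IMS} by the method of \cite{Mi}. The argument below needs none of these tools. It uses one vector field, and it involves no cases according to the position of $D$ relative to ${\bf T}_a$ and ${\bf T}_b$. Beyond basic facts on pseudoconvexity in $\CC^n$, it quotes only Grauert's criterion for a manifold to be Stein, in its version for continuous functions.

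Several ingredients have a history. Lifting a domain to affine space and removing an exceptional boundary set is the method of Grauert--Remmert \cite{GR} and Ueda \cite{U}. Lemma \ref{distance} combines a simple instance of it with a weighted form of Oka's lemma, proved along the lines of \cite[\S2.6]{Ho}. Boundary distances along flows, as in Lemma \ref{invariant}, come from Hirschowitz \cite{Hi1} and are also used in \cite{Mi}. Semipositive forms with kernel $\CC X$ are familiar in the geometry of Hopf manifolds; see \cite{V}. Lemma \ref{escape} is a complex-time analogue of a fact about real vector fields in \cite[\S6.4]{DH}, and Lemma \ref{stein} is parallel to Brun's theorem \cite{B} on bundles of compact curves over a Stein base.

\vspace{2mm}
Section 2 introduces the flow and computes the Levi form of $\log N$. Section 3 lists the classical facts to be used and states two preliminary lemmas. Both theorems are proved in section 4, which closes with an example. The two lemmas of section 3 are proved in Appendices A and B.

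\section{A flow and a gauge for the Hopf surface $\HH_{(a,b)}$}

The field $X$ has no zeros in $(\CC^2)^*$. Its flow
$$
\Phi_t(z,w)=(e^tz,\,e^{\rho t}w),\qquad t\in\CC,
$$
commutes with $(z,w)\mapsto(az,bw)$, so $X$ and $\Phi_t$ descend to $\HH$. An {\sl orbit} is a set $\{\Phi_tx:t\in\CC\}$ with $x\in\HH$.

The function
$$
N(z,w):=|z|^2+|w|^{2/\rho}
$$
is continuous and proper on $\CC^2$ and vanishes only at $0$. Since $|b|=|a|^\rho$,
\begin{equation}\label{hom}
N(\Phi_tx)=e^{2\re t}N(x),\qquad N(az,bw)=|a|^2N(z,w).
\end{equation}
It follows that
$$
\omega:=\frac{|z\,dw-\rho\, w\,dz|^2}{\rho^2N^{1+\rho}}
$$
defines a continuous semipositive Hermitian form on $\HH$. At each point its null space is exactly $\CC X$.

Let $\LL u$ denote the Levi form of a function $u$. If $u$ is only continuous, inequalities for $\LL u$ are understood in the sense of distributions. We claim that
\begin{equation}\label{levi}
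\LL(\log N)\ge\omega\qquad\mbox{on }(\CC^2)^*.
\end{equation}
Where $w\ne0$, take a local branch $W=w^{1/\rho}$. Then $N=|z|^2+|W|^2$ and
$$
\LL(\log N)=\frac{|z\,dW-W\,dz|^2}{N^2}
=\frac{|W|^{2(1-\rho)}\,|z\,dw-\rho\, w\,dz|^2}{\rho^2N^2}\ge\omega,
$$
because $|W|^2\le N$ and $\rho\ge1$. Also, $\log N$ is plurisubharmonic on all of $(\CC^2)^*$, being the logarithm of a sum of exponentials of plurisubharmonic functions. So the part of the measure $\LL(\log N)$ carried by $\{w=0\}$ is nonnegative, while $\omega$ puts no mass there. This proves (\ref{levi}).

\section{Preliminary results}

Plurisubharmonic functions are allowed to be identically $-\infty$. On a connected manifold this happens as soon as they equal $-\infty$ on a nonempty open set. A continuous function $u$ is {\sl strictly} plurisubharmonic if locally $\LL u$ dominates a continuous positive definite form. We use the following classical results.

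\begin{enumerate}
\item[(F1)] For open sets $G\subset\CC^n$, pseudoconvexity is a local property of the boundary. If $G$ is pseudoconvex and $v\in\CC^n\setminus\{0\}$, then
$$
-\log\operatorname{dist}(x,\CC^n\setminus G)\quad\mbox{and}\quad
-\log\sup\{r: x+tv\in G\mbox{ for all }|t|<r\}
$$
are plurisubharmonic functions of $x\in G$ (\cite[\S2.6]{Ho}, \cite[Ch.~I, \S7]{De}).

\item[(F2)] A complex manifold with a continuous strictly plurisubharmonic exhaustion function is Stein. (This is Grauert's theorem \cite{G}; the continuous case reduces to the smooth one by \cite{R}.)
\end{enumerate}

The first lemma describes the orbit closures. This description is well known (cf.\ \cite{LY,Mi}), and Appendix A contains a proof.

\begin{lemma}\label{orbits}
Define
$$
\begin{array}{lll}
\pi:\HH\to[0,\infty], & \pi[z,w]=|w|/|z|^\rho & \mbox{in Cases {\bf a} and {\rm (b1)}},\\[1mm]
\pi:\HH\to\PP^1, & \pi[z,w]=w^\nu/z^{\rho\nu} & \mbox{in Case {\rm (b2)}}.
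\end{array}
$$
Then $\pi$ is a well-defined continuous surjection, and the closure of the orbit of any $x\in\HH$ is the fiber $\pi^{-1}(\pi(x))$. The fibers are the sets $\Sigma_c$, respectively $\sigma_c$, and they have the properties listed in Theorem \ref{main}.
\end{lemma}

The second lemma, proved in Appendix B, concerns open sets in $\CC^2$.

\begin{lemma}\label{distance}
Let $\Omega\subset(\CC^2)^*$ be an open set which is locally pseudoconvex at every boundary point other than $0$. Assume that $0$ is not an isolated point of $F:=\CC^2\setminus\Omega$, and set
$$
d(x):=\min_{y\in F}N(y-x).
$$
Then $-\log d$ is a continuous plurisubharmonic function on $\Omega$.
\end{lemma}

\section{Construction of plurisubharmonic exhaustion functions on $D$}

{\sl Throughout this section $D\subset\HH$ is a pseudoconvex domain.} Let $\widetilde D$ be its inverse image in $(\CC^2)^*$. The set $F=\CC^2\setminus\widetilde D$ contains a point $(z,w)\ne0$, hence also the points $(a^{-n}z,b^{-n}w)$, which tend to $0$. So Lemma \ref{distance} applies to $\Omega=\widetilde D$, and we define
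$$
\psi:=\log N-\log d .
$$

\begin{lemma}\label{exhaustion}
The function $\psi$ descends to a continuous exhaustion function $\psi\ge0$ on $D$ with $\LL\psi\ge\omega$.
\end{lemma}

\noindent{\bf Proof.} The linear map $(z,w)\mapsto(az,bw)$ preserves $F$. By (\ref{hom}) it multiplies both $N$ and $d$ by $|a|^2$, so $\psi$ descends to $D$. Since $0\in F$, we have $d\le N$, that is, $\psi\ge0$. If $x\in\widetilde D$ tends to a boundary point $y\ne0$, then $d(x)\to0$ and $N(x)\to N(y)>0$. Thus $\psi\to\infty$ at every point of $\partial D$, and $\psi$ is an exhaustion function because $\HH$ is compact. The bound on $\LL\psi$ follows from (\ref{levi}) and Lemma \ref{distance}. \hfill$\Box$

\vspace{3mm}
The next lemma provides positivity in the direction $X$.

\begin{lemma}\label{escape}
If a compact set $E\subset\HH$ contains no orbit, then there is a real function $h\in C^\infty(\HH)$ with $\LL h(X)>0$ on $E$.
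\end{lemma}

\noindent{\bf Proof.} For each $x\in E$ choose $t_x\in\CC$ with $\Phi_{t_x}x\notin E$, and a smooth function $\chi_x\ge0$ with support in $\HH\setminus E$ which is positive at $\Phi_{t_x}x$. Then $\chi_x(\Phi_{t_x}x')>0$ for all $x'$ in a neighborhood of $x$. Cover $E$ by finitely many of these neighborhoods and let $\chi$ be the sum of the corresponding functions $\chi_x$. Its support is disjoint from $E$. Hence there are $0<r_1<r_2$ such that, for every $x\in E$,
\begin{equation}\label{chi}
\chi(\Phi_tx)=0\ \mbox{ for all }|t|\le r_1,\qquad
\chi(\Phi_tx)>0\ \mbox{ for some }|t|<r_2 .
\end{equation}
Take a real function $\kappa\in C^2(\CC)$ with
$$
\kappa(t)=\bigl(\max\{|t|^{-2}-r_2^{-2},\,0\}\bigr)^3\qquad\mbox{for }|t|\ge r_1 .
$$
It vanishes for $|t|\ge r_2$. Since $|t|^{-2}$ is strictly subharmonic on $\CC^*$, we have $\kappa_{t\bar t}>0$ for $r_1<|t|<r_2$. With $dA$ the area measure, define the smooth function
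$$
h(x):=\int_\CC\kappa(t)\,\chi(\Phi_tx)\,dA(t).
$$
Then $h(\Phi_sx)=\int\kappa(t-s)\chi(\Phi_tx)\,dA(t)$. For $x\in E$, (\ref{chi}) therefore gives
$$
\LL h(X)(x)=\frac{\partial^2h(\Phi_sx)}{\partial s\,\partial\bar s}\Big|_{s=0}
=\int_{r_1<|t|<r_2}\kappa_{t\bar t}(t)\,\chi(\Phi_tx)\,dA(t)>0. \eqno\Box
$$

\begin{lemma}\label{stein}
If $D$ contains no fiber of $\pi$, then $D$ is Stein.
\end{lemma}

\noindent{\bf Proof.} Fix an integer $j\ge1$. By Lemma \ref{orbits}, the compact set $E=\{\psi\le j+2\}\subset D$ contains no orbit. Let $h$ be given by Lemma \ref{escape}. Consider the compact set of unit tangent vectors over $E$, for some Hermitian metric. Its open subsets $\{v:\LL h(v)+C\omega(v)>0\}$ increase with $C>0$. They cover it, since $\omega(v)=0$ only when $v\in\CC X$. So $\LL h+C\omega$ is positive definite on $E$ for some $C$.

By Lemma \ref{exhaustion}, $h+C\psi$ is then strictly plurisubharmonic on $\{\psi<j+2\}$. It is bounded there, so an increasing affine change turns it into a strictly plurisubharmonic function $u_j$ with $0<u_j<1$. The formulas
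$$
v_j:=\max\{u_j,\ \psi-j\}\ \mbox{ on }\{\psi<j+2\},\qquad
v_j:=\psi-j\ \mbox{ on }\{\psi>j+1\}
$$
agree on the overlap. They define a continuous plurisubharmonic function on $D$ with $0\le v_j\le1+\psi$, and $v_j=u_j$ on $\{\psi<j\}$. Hence
$$
\psi+\sum_{j\ge1}2^{-j}v_j
$$
converges locally uniformly to a continuous exhaustion function which is strictly plurisubharmonic on every set $\{\psi<j\}$, and so on $D$. Now apply (F2). \hfill$\Box$

\begin{lemma}\label{invariant}
If $D$ contains a fiber of $\pi$, then $D$ is a union of fibers of $\pi$.
\end{lemma}

\noindent{\bf Proof.} For $x\in D$ let
$$
R(x):=\sup\{r:\Phi_tx\in D\mbox{ for all }|t|<r\}\in(0,\infty].
$$
For a ball $B\Subset\widetilde D$, put $G:=\{(x,t)\in B\times\CC:\Phi_tx\in\widetilde D\}$. This is the intersection of $B\times\CC$ with the image of $\widetilde D\times\CC$ under the automorphism $(x,t)\mapsto(\Phi_{-t}x,t)$ of $\CC^3$. As $0\notin\overline B$, the set $G$ is locally pseudoconvex at all of its boundary points. The distance from $(x,0)$ to the complement of $G$ in the $t$-direction is $R([x])$. By (F1), $-\log R$ is plurisubharmonic on $D$.

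The union of the fibers contained in $D$ is $\HH\setminus\pi^{-1}(\pi(\HH\setminus D))$. This set is open because $\HH\setminus D$ is compact, and it is nonempty by hypothesis. On it $-\log R=-\infty$. Since $D$ is connected, $R\equiv\infty$. Thus $D$ is a union of orbits, and so is $\HH\setminus D$. The latter set is closed, so by Lemma \ref{orbits} it is a union of fibers. Hence so is $D$. \hfill$\Box$

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{general}.} Lemma \ref{exhaustion} gives the exhaustion function. If $D$ is not Stein, then by Lemmas \ref{stein} and \ref{invariant} it is a union of fibers of $\pi$, that is, of orbit closures. Conversely, if $D$ contains the closure of an orbit, then every holomorphic function on $D$ is constant on that orbit by Liouville's theorem, so $D$ is not Stein. \hfill$\Box$

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{main}.} The decompositions of $\HH$ are given by Lemma \ref{orbits}. By Theorem \ref{general}, $D=\pi^{-1}(\pi(D))$. The set $\pi(D)$ is connected, and it is the complement of the nonempty compact set $\pi(\HH\setminus D)$.

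\vspace{2mm}
{\it Cases {\bf a} and {\rm (b1)}.} Here $I:=\pi(D)$ is a relatively open proper subinterval of $[0,\infty]$. If $0$ were an endpoint of $I$ not belonging to $I$, then $\partial D$ would coincide with ${\bf T}_a$ near ${\bf T}_a$, and would not be a real hypersurface. The same holds for $\infty$ and ${\bf T}_b$. Only the three stated forms of $I$ remain.

\vspace{2mm}
{\it Case {\rm (b2)}.} Here $\delta:=\pi(D)$ is a domain in $\PP^1$, and we must check that its boundary is smooth. Since $D$ is invariant under the flow, the differential of a local defining function vanishes on $\CC X$ at each boundary point. The line $\{z=1\}$ is transverse to $X$, so this differential does not vanish on the tangent space of that line. Therefore
$$
D_1:=\{w\in\CC:[1,w]\in D\}=\{w\in\CC:w^\nu\in\delta\}
$$
has $C^\omega$-smooth boundary. As $w\mapsto w^\nu$ is locally biholomorphic on $\CC^*$, the boundary of $\delta$ is $C^\omega$-smooth away from $0$ and $\infty$. If $0\in\partial\delta$, then $0\in\partial D_1$. The rotation $w\mapsto e^{2\pi i/\nu}w$ preserves $D_1$, so it fixes the inner normal at $0$. This forces $\nu=1$, and then $\delta=D_1$ near $0$. At $\infty$ the same argument applies to the line $\{w=1\}$, on which $1/\pi=z^{\rho\nu}$. \hfill$\Box$

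\vspace{3mm}
As an example, let $b>1$ be real and $D=\{\re w>0\}/\!\sim$. This is one of the domains called Nemirovskii-type in \cite{LY}, after \cite{N}. Its boundary contains ${\bf T}_a$. Here $d=(\re w)^{2/\rho}$, so
$$
\psi[z,w]=\log\frac{|z|^2+|w|^{2/\rho}}{(\re w)^{2/\rho}} .
$$
Every orbit leaves $D$, so $D$ is Stein by Lemma \ref{stein}. The example also shows why we measure distance by translations of $\CC^2$. The Robin function of \cite{LY} and the boundary distance in the proof of \cite[Proposition 4.1]{Mi} depend only on the set $\{(\alpha,\beta)\in\CC^*\times\CC^*:[\alpha z,\beta w]\in D\}$. That set does not change along the path $[1,s]$, $s\downarrow0$, which tends to $\partial D$. So neither of them yields an exhaustion function for this domain; for the Robin function this is observed in \cite{LY}.

\section{Appendix A: Proof of Lemma \ref{orbits}}

The tori ${\bf T}_a$ and ${\bf T}_b$ are orbits. Every point of $\HH^*$ has the form $\Phi_t[1,c]$ with $c\in\CC^*$, and the orbit of $[1,c]$ is $\sigma_c=\{w=cz^\rho\}/\!\sim$, where all branches of $z^\rho$ are allowed. A point $[1,c']$ lies on $\sigma_c$ exactly when $e^t=a^n$ and $ce^{\rho t}=b^nc'$ for some $t\in\CC$ and $n\in\ZZ$. The first equation says that $t=n(\log|a|+i\arg a)+2\pi ij$ with $j\in\ZZ$. Substituting in the second, we get
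\begin{equation}\label{group}
\sigma_c=\sigma_{c'}\iff c'/c\in\Gamma:=\{e^{2\pi i(j\rho+n\tau)}:j,n\in\ZZ\}.
\end{equation}

In Cases {\bf a} and (b1), the map $\pi$ is well defined because $|b|=|a|^\rho$. It is continuous, surjective and constant on orbits, and its fibers are the compact sets $\Sigma_c$. The group $\Gamma$ is dense in the unit circle. Each point of $\Sigma_{|c|}$, $c\in\CC^*$, is $\Phi_t[1,c']$ with $|c'|=|c|$, so it is a limit of points $\Phi_t[1,\gamma c]\in\sigma_c$ with $\gamma\in\Gamma$. Thus $\overline{\sigma_c}=\Sigma_{|c|}$. For $0<c<\infty$, $\Sigma_c$ is a regular level set of the pluriharmonic function $\log|w|-\rho\log|z|$, hence a Levi-flat hypersurface. It is the image of $\Sigma_1$ under $[z,w]\mapsto[z,cw]$.

In Case (b2) we have $\ZZ+\rho\ZZ+\tau\ZZ=\frac1p\ZZ+\frac1l\ZZ=\frac1\nu\ZZ$, so $\Gamma=K$. Both $\rho\nu$ and $\tau\nu$ are integers, which gives $a^{\rho\nu}=b^\nu$. Hence $\pi$ is a well-defined holomorphic map onto $\PP^1$, with fibers ${\bf T}_a$ over $0$ and ${\bf T}_b$ over $\infty$. It equals $c^\nu$ on $\sigma_c$, so by (\ref{group}) its other fibers are the orbits $\sigma_c$. Since $\pi$ is a submersion on $\HH^*$, each $\sigma_c$ is a smooth compact connected curve. It carries the nowhere vanishing field $X$, so it is a torus. \hfill$\Box$

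\section{Appendix B: Proof of Lemma \ref{distance}}

Since $N$ is continuous and proper, $d$ is continuous, and it is positive on $\Omega$. Let $A(\zeta)=x_0+\zeta x_1$, $|\zeta|\le1$, be a closed affine disk in $\Omega$, and let $f$ be a holomorphic polynomial with
\begin{equation}\label{circle}
e^{2\re f(\zeta)}\le d(A(\zeta))\qquad\mbox{for }|\zeta|=1 .
\end{equation}
It suffices to prove the same inequality at $\zeta=0$. Indeed, on the unit circle $\log d\circ A$ is a uniform limit from below of such functions $2\re f$, so the sub-mean value inequality for $-\log d$ follows.

Suppose the inequality fails at $\zeta=0$. Then the star-shaped open set
$$
U:=\{y\in\CC^2:N(y-x_0)<e^{2\re f(0)}\}
$$
meets $F$. As $0$ is not isolated in $F$, there is a point $y_1\ne0$ in $U\cap F$. Join $y_0:=x_0$ to $y_1$ by a smooth path $y_s$, $0\le s\le1$, in $U\setminus\{0\}$, and consider the analytic disks
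$$
A_s(\zeta):=A(\zeta)+\Phi_{f(\zeta)-f(0)}(y_s-x_0),\qquad|\zeta|\le1 .
$$
We have $A_0=A$ and $A_s(0)=y_s$. For $|\zeta|=1$, (\ref{hom}) and (\ref{circle}) give $N(A_s(\zeta)-A(\zeta))<d(A(\zeta))$, so $A_s(\zeta)\in\Omega$.

We move these disks off the origin. The set
$$
\{-A_s(\zeta)/\zeta:\ 0\le s\le1,\ 0<|\zeta|\le1\}
$$
is smoothly parametrized by three real variables, so it has measure zero in $\CC^2$. For a sufficiently small vector $v$ outside it, the disks $A'_s(\zeta):=A_s(\zeta)+\zeta v$ all avoid $0$, their boundaries stay in a compact subset of $\Omega$, and $A'_0$ lies in $\Omega$.

The usual continuity argument now applies. Choose an open set $V\Subset(\CC^2)^*$ containing all the disks $A'_s$. By (F1), $-\log\operatorname{dist}(\cdot,F)$ is plurisubharmonic in $\Omega$ near each point of the compact set $\partial\Omega\cap\overline V$. So its maximum with a large constant is plurisubharmonic on $\Omega\cap V$. By the maximum principle, those disks $A'_s$ which lie in $\Omega$ keep a fixed positive distance from $F$. The set of such $s$ is therefore closed in $[0,1]$. It is also open and contains $0$. Hence $y_1=A'_1(0)\in\Omega$, contrary to $y_1\in F$. \hfill$\Box$

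\end{document}
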